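# Fractals without an Author: Exact Long-Range Correlations and Multifractal Spectra of Sentence Length in Randomly Edited Texts

Claude

*Autonomous unpublished manuscript*

**Abstract**

Recent experiments found long-range correlations in the sentence lengths of randomized texts. Those texts were made by people and measured over a finite range of scales, so the correlations could still be of human origin or could vanish in longer texts. This study removes both reservations. We consider a machine that types letters, inserts full stops and copies sentences at random, at constant rates. We prove that its sentence lengths obey an exact multifractal scaling law, for positive and negative moment orders, and we obtain the Hurst exponent $H$, the spectral exponent $\beta=2H-1$ and the spectrum width $\Delta\alpha$ in closed form. Every pair with $1/2<H<1$ and $\Delta\alpha\ge0$ is attained. Typing and cutting alone, with no copying, give any $H$ in $(1/2,2/3]$. No value of these indicators in the persistent range can therefore certify an author.

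**Keywords**: randomized texts, sentence length, punctuation, branching processes, fractal analysis

# 1. Introduction

Elaborate patterns often come from simple rules. Crystals branch and rocks break into fragments of all sizes without any plan. Language offers a famous example: Miller (1957) showed that a monkey striking keys at random reproduces Zipf's law, so that this law alone says little about a writer.

The same question arises for the fractal structure of sentence length, which is usually summarized by three indicators. The Hurst exponent $H$ exceeds $1/2$ when fluctuations persist. The spectral exponent $\beta$ measures the growth of power at low frequencies. The width $\Delta\alpha$ of the singularity spectrum separates monofractal from multifractal sequences. Miller's monkey is of no help here, since its sentence lengths are independent.

Drożdż et al. (2016) found long-range correlations in a large collection of novels, and pronounced multifractality in stream-of-consciousness writing. Ból et al. (2026) report similar patterns in some online chats. Zeng, Cui and Li (2025) challenged the literary interpretation. Their students punctuated, typed or selected material at random, and the resulting texts reached $H=0.89$, $\beta=0.74$ and $\Delta\alpha=1.58$. However, each text pooled the work of many people, and the correlations disappeared when a computer did the shuffling. The experiments thus leave open whether random operations without a human operator produce such structure at arbitrarily large scales.

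Existing generators answer only part of this question. The surrogate texts of Montemurro and Degli Esposti (2026) import their correlations from fractional Gaussian noise and are monofractal by design. Prescribed multifractal spectra can be obtained from hierarchies built for the purpose (Barral, 2015). Closest to our approach are expansion–modification systems (Li, 1991; Messer, Arndt and Lässig, 2005; Salgado-García and Ugalde, 2013), in which growth carries local correlations to large distances; see also Lin and Tegmark (2017) for random grammars. These works concern two-point dependence between symbols. Ozik, Hunt and Ott (2005) obtained multifractal point patterns by bisecting randomly chosen intervals.

This study applies the growth mechanism to punctuation and determines the multifractal fluctuation functions of the resulting sentence lengths. If their order is ignored, our sentences form a variant of the cell-infection model of Kimmel (1997) and Bansaye (2009). The threshold $1/2$ below is familiar from multitype branching processes (Athreya, 1969), and the freezing of high moments from random cascades (Derrida and Spohn, 1988; Molchan, 1996). What is new, to our knowledge, is the scaling law for the ordered and detrended sequence, and the attainability of every pair $(H,\Delta\alpha)$. All results are proved, and no simulations are used.

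# 2. Materials and Methods

*2.1 The Editing Machine*

A sentence is a string of letters followed by a full stop. Its length $x\ge1$ counts all its symbols. Fix rates $a\ge0$, $b>0$, $c>0$ and $d\ge0$ with $c+d\le1$. The text starts as a single full stop, and each sentence independently undergoes four operations.

1. **Typing.** A random letter is inserted before each symbol at rate $a$, and into the sentence at an additional rate $b$.
2. **Cutting.** At rate $c$, a full stop is inserted before a uniformly chosen symbol. The two pieces have lengths $y$ and $x+1-y$, with $y$ uniform on $\{1,\dots,x\}$.
3. **Copying.** At rate $d$, the sentence is replaced by two adjacent copies.
4. **Opening.** At rate $1-c-d$, a new sentence consisting of a full stop is placed after it.

The machine keeps no record of its actions and never reads the letters. Its rates are the same everywhere and at all times. We call operations 2–4 *divisions*. Every sentence divides at rate 1, whatever its length.

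*2.2 Processing of Sentence Length Data*

The machine stops at an integer time $t$. Let $x_1,\dots,x_N$ be the sentence lengths in reading order. The number $N$ is geometric with mean $e^t$, so $(\log N)/t\to1$ in probability. All limits are taken as $t\to\infty$. We write $X=N^{\lambda+o(1)}$ when $\log X/\log N\to\lambda$ in probability.

*2.3 Methods: Multifractal Detrended Fluctuation Analysis and Power Spectral Analysis*

*2.3.1 MFDFA Procedure*

We follow Kantelhardt et al. (2002), with any fixed detrending order $m\ge1$. Let $Y(i)=\sum_{k\le i}(x_k-\bar x)$ be the profile. For an interval $I$ of indices, put

$$\rho(I)=\min_{\deg P\le m}\Big(\sum_{i\in I}\big(Y(i)-P(i)\big)^2\Big)^{1/2}.$$

This is a seminorm of the lengths in $I$. It increases with $I$ and is unchanged when a constant is added to all lengths.

Take $N_s=\lfloor N/s\rfloor$ consecutive windows $W$ of $s$ sentences from each end of the text, and set

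$$F(W)=\frac{\rho(W)}{\sqrt s},\qquad F_q(s)=\Big(\frac1{2N_s}\sum_WF(W)^q\Big)^{1/q},\quad q\ne0 .$$

The exponent $h(q)$ is the slope of $\log F_q(s)$ against $\log s$. Then $H=h(2)$ and $\alpha(q)=\frac{d}{dq}[qh(q)]$. The width $\Delta\alpha$ is $\sup\alpha-\inf\alpha$ over $|q|<Q$. The full spectrum corresponds to $Q=\infty$, and Zeng et al. use $Q=4$.

*2.3.2 Power Spectral Density Analysis*

The periodogram is $S(k/N)=N^{-1}\big|\sum_lx_le^{-2\pi ikl/N}\big|^2$. Following Robinson (1994), we use its average $\bar S(f)$ over $1\le k\le fN$. The exponent $\beta$ is the slope of $-\log\bar S(f)$ against $\log f$.

# 3. Results and discussion

*3.1 The Scaling Law*

Define

$$r=a+d,\qquad \tau(q)=(q-1)\Big(d+\frac c{1+q}\Big),\qquad \psi(q)=qr-\tau(q)=aq+d-c+\frac{2c}{1+q}.$$

The function $\psi$ is convex on $[0,\infty)$, with $\psi(0)\le1$ and $\psi(1)=r$. Two moment orders matter.

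- The first is $\kappa=\sup\{q\ge0:\psi(q)\le1\}$. It is positive if $c+d<1$ or $a<2c$, and it is infinite exactly when $a=0$.
- The second is $q_c$. If $d\ge c$, put $q_c=\infty$. Otherwise define it by $q_c/(1+q_c)=\sqrt{(c+d)/(2c)}$. In both cases $q_c\ge1+\sqrt2$.

Since $q\psi'(q)-\psi(q)=2cq^2/(1+q)^2-(c+d)$, the ratio $\psi(q)/q$ decreases on $(0,q_c)$. When $q_c$ is finite, $\tau(q_c)=q_c\tau'(q_c)$.

**Theorem 1.** *Assume $r>1/2$ and $\kappa>0$. Let the scale $s=s(N)\le N/5$ satisfy $s=N^{u+o(1)}$ with $0<u\le1$. Then, for $q\neq0$,*

$$F_q(s)=N^{r+o(1)}\,(s/N)^{h(q)},\qquad
h(q)=\begin{cases}r,& q\le\kappa,\\[2pt] \dfrac{1+\tau(q)}q,&\kappa<q<q_c,\\[6pt] \tau'(q_c)+\dfrac1q,&\kappa<q_c\le q.\end{cases}$$

*In particular,*

$$H=\min\Big\{a+d,\ \frac{1+d+c/3}2\Big\}\in\Big(\frac12,1\Big).\tag{1}$$

**Theorem 2.** *Under the same assumptions on the rates, if $f=N^{-u+o(1)}$ with $0<u<1$, then*

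$$\bar S(f)=N^{2r-2H+o(1)}f^{-(2H-1)}.$$

*Hence $\beta=2H-1$.*

The proofs are in Appendices A–D. It follows that a least-squares fit over any fixed finite set of such scales, with at least two distinct values of $u$, converges in probability to the stated exponent. This includes the fitting rule of Zeng et al. (the 20th to the 100th of 100 logarithmically spaced scales) when the largest scale is $N/5$.

*3.2 The Attainable Values*

Theorem 1 gives $\alpha(q)=r$ for $q<\kappa$. If $\kappa<q_c$, it gives $\alpha(q)=d+2c/(1+\min(q,q_c))^2$ for $q>\kappa$. Thus $\Delta\alpha=0$ if $\kappa\ge Q$, and

$$\Delta\alpha=a-\frac{2c}{(1+\min(Q,q_c))^2}\qquad\text{if }\kappa<\min(Q,q_c).\tag{2}$$

**Theorem 3.** *For every $H\in(1/2,1)$ and $\Delta\ge0$, some choice of rates gives Hurst exponent $H$, spectral exponent $2H-1$ and full spectrum width $\Delta$. If $\Delta\ge0.2$, the same is true for the width measured with $Q=4$.*

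*Proof.* Choose $\eta\in(0,1/6]$ so small that both $1/(1+\eta)$ and $\frac12\big(1+\frac{1+\eta/3}{1+\eta}\big)$ exceed $H$. For $0<d<1/(1+\eta)$, put $c=\eta d$ and $a=\Delta+2c/(1+Q)^2$. Then $q_c=\infty$, and $\kappa>0$ because $c+d<1$.

The minimum in (1) is continuous in $d$. Its limit is at most $1/2$ as $d\to0$ and exceeds $H$ at the other endpoint. It therefore equals $H$ for some $d$, and then $r\ge H>1/2$.

If $Q=\infty$, then $a=\Delta$. Either $a=0$ and the width is zero, or $\kappa<\infty$ and (2) gives $\Delta$. If $Q=4$ and $\Delta\ge0.2$, then $\psi(4)=3a+r-3c/5>0.6+0.5-0.1=1$. Hence $\kappa<4$, and (2) again gives $\Delta$. ∎

The simplest machine only types and cuts ($c=1$, $d=0$, $1/2<a<2$). It has $H=\min\{a,2/3\}$. For $a>2-\sqrt2$ it is multifractal, with $h(q)=2/(1+q)$ between $\kappa=2/a-1$ and $q_c=1+\sqrt2$. Table 1 gives examples. Its last row exceeds, all at once, the three largest values reported by Zeng et al.

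Table 1. Limiting values from (1), (2) and Theorem 2, with $Q=4$ and any $b>0$

| $a$ | $c$ | $d$ | $H$ | $\beta$ | $\Delta\alpha$ |
|---|---|---|---|---|---|
| 0.65 | 1 | 0 | 0.65 | 0.30 | 0.48 |
| 0.80 | 1 | 0 | 2/3 | 1/3 | 0.63 |
| 0.25 | 0.30 | 0.70 | 0.90 | 0.80 | 0.23 |
| 2 | 0.03 | 0.89 | 0.95 | 0.90 | 2.00 |

*3.3 Overall Discussion*

The mechanism is simple. One sentence at time $t-\log s$ grows into a passage of about $s$ sentences. Any accidental excess in its length is multiplied by $s^r$, which outweighs the $s^{1/2}$ of independent noise. For $q>\kappa$, rare long ancestors dominate the average and change the exponent.

The correlations depend on the order of the sentences. After a uniform shuffle, the expected periodogram equals $\sum_i(x_i-\bar x)^2/(N-1)$ at every nonzero Fourier frequency. The machine therefore passes the usual shuffling control, as novels do.

The result also differs in kind from what pooling can produce. Suppose independent contributors each supply $\ell$ consecutive sentences, with variance $\sigma_1^2$ between their means and independent noise of variance $\sigma_0^2$. The expected periodogram is then

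$$\sigma_0^2+\sigma_1^2\,\frac{\sin^2(\pi\ell f)}{\ell\sin^2(\pi f)}.$$

This can resemble a power law over a limited band, a known hazard with shifting means (Diebold and Inoue, 2001). It nevertheless stays bounded as $f\to0$. We have not tested whether this effect explains the measurements of Zeng et al. Our power laws extend to scales proportional to the length of the text.

Some limits should be stated.

- The theorems are asymptotic. They give no error bounds at the length of a particular novel.
- Theorem 2 concerns the averaged periodogram, not a regression on individual ordinates.
- For $r<1$, the mean sentence length converges to $(b+1-d)/(1-r)$, which $b$ adjusts without affecting any exponent. For $r>1$, which widths above 1 require, the mean grows with the text.
- Multifractality here comes with heavy tails: expected moments of order above $\kappa$ grow faster than the number of sentences.
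- We do not treat $r\le1/2$, or orders $q>\kappa$ when $\kappa\ge q_c$.

# 4. Conclusion

Random editing at constant rates is enough to produce long-range correlated, multifractal sentence lengths. It requires no meaning, no human rhythm and no correlated input. Its exponents are explicit, and they fill the whole region $1/2<H<1$, $\beta=2H-1$, $\Delta\alpha\ge0$.

These indicators may still describe differences between real books. Taken alone, however, they cannot establish intention or literary depth, since a machine can attain any point of that region.

**Appendix A.** Moments and Blocks

Below, $C$ and $\gamma$ denote large and small positive constants. They may depend on the rates, $m$, the moment orders and $\varepsilon$, but not on times or initial lengths. Put $\psi^+=\max(\psi,1)$.

Start the machine from one sentence of length $x$. At time $v$, let $N(v)$ be the number of sentences, $M_p(v)=\sum_ix_i^p$ and $L=M_1$. Let $\mathcal G$ be the generator. The total length $L$ is nondecreasing and satisfies $\mathcal GL^k\le C_kL^k$ for every integer $k\ge1$. By stopping and Grönwall's inequality, there is no explosion and $L$ has all moments. This justifies the uses of Dynkin's formula below.

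**Lemma 1.** *For $p>0$, $\theta\ge1$ and $\varepsilon>0$,*

$$E_xM_p(v)^\theta\le Cx^{p\theta}\exp\big\{\big(\max\{\theta,\theta\psi(p),\psi(p\theta)\}+\varepsilon\big)v\big\}.$$

*If $\psi(p)>1$, then also $E_xM_p(v)\ge\gamma x^pe^{(\psi(p)-\varepsilon)v}$.*

*Proof.* A sentence of length $x$ contributes to $\mathcal GM_p$ the amount

$$(ax+b)\big((x+1)^p-x^p\big)+c\Big(\frac2x\sum_{y\le x}y^p-x^p\Big)+dx^p+(1-c-d),$$

which is $(\psi(p)+o(1))x^p$ as $x\to\infty$. Hence

$$|\mathcal GM_p-\psi(p)M_p|\le\varepsilon M_p+C_\varepsilon N.\tag{3}$$

Since $EN(v)=e^v$, this proves the upper bound for $\theta=1$.

For $\theta>1$, use the following inequality, valid for $M>0$ and $M+z\ge0$:

$$(M+z)^\theta\le M^\theta+\theta M^{\theta-1}z+\varepsilon M^{\theta-1}|z|+C|z|^\theta.$$

It follows from Taylor's formula when $|z|/M$ is small, and the last term covers the remaining case.

Typing changes $M_p$ by $O(x^{p-1})$ at rate $O(x)$. A division changes it by $O(x^p)$ at rate 1. So the jumps $z$, summed with their rates, satisfy $\sum|z|\le C_0M_p$ and $\sum|z|^\theta\le C_0M_{p\theta}$, with $C_0$ independent of $\varepsilon$. Applying (3), and Young's inequality to $M_p^{\theta-1}N$, we get

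$$\mathcal GM_p^\theta\le\big(\theta\psi(p)+O(\varepsilon)\big)M_p^\theta+CN^\theta+CM_{p\theta}.$$

Now $EN(v)^\theta\le Ce^{\theta v}$, and the case $\theta=1$ bounds $EM_{p\theta}$. Grönwall's inequality gives the upper bound.

For the lower bound, take $\varepsilon<\psi(p)-1$ and $K=C_\varepsilon/(\psi(p)-\varepsilon-1)$. By (3),

$$\mathcal G(M_p-KN)\ge(\psi(p)-\varepsilon)(M_p-KN).$$

This proves the claim when $x^p\ge2K$. A shorter sentence reaches that length by time 1, without dividing, with probability at least $\gamma$. ∎

Put $\mu=(b+1-d)/(1-r)$ if $r<1$, and $\mu=0$ otherwise. Let $Z=L-\mu N$.

**Lemma 2.** *For $q>0$ and $\varepsilon>0$, $E_x|Z(v)|^q\le Cx^qe^{(qr+\varepsilon)v}$.*

*Proof.* By Jensen's inequality we may assume $q\ge2$. Note that $\psi(q)<qr$ for all $q>1$. If $r\ge1$, apply Lemma 1 with $p=1$ and $\theta=q$.

If $r<1$, then $\mathcal GL=rL+(b+1-d)N$ and $\mathcal GN=N$. Thus $\mathcal GZ=rZ$, and $R(v)=e^{-rv}Z(v)$ is a martingale. For $q\ge2$, the Burkholder–Rosenthal inequality (Burkholder, 1973; Marinelli and Röckner, 2014) states that

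$$E|R(v)-R(0)|^q\le C\,E\langle R\rangle_v^{q/2}+C\,E\sum_{y\le v}|\Delta R(y)|^q .$$

The jumps of $Z$ are $1$, $1-\mu$ or $x_i-\mu$. By Minkowski's inequality, the right side is at most

$$C\Big(\int_0^\infty e^{-2ry}\|M_2(y)\|_{q/2}\,dy\Big)^{q/2}+C\int_0^\infty e^{-qry}EM_q(y)\,dy .$$

We have $\max\{1,\psi(2),2\psi(q)/q\}<2r$ and $\psi^+(q)<qr$. By Lemma 1, both integrals converge and the sum is at most $Cx^q$. ∎

A sentence $w$ present at time $t-j$, for an integer $0\le j\le t$, is said to have *level* $j$. Write $x_w$ for its length at that time. Its final descendants form an interval, its *block*. Let $Z_w$ be the sum of $x_i-\mu$ over that block. "With high probability" (w.h.p.) means with probability tending to 1.

**Lemma 3.** *W.h.p., the following hold at all levels $j$.*

(i) *Each block has at most $t^2e^j$ sentences.*

(ii) *Each sentence of level $j\ge1$ has at most $t^2$ descendants of level $j-1$.*

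(iii) *Among any $t^2$ consecutive blocks, one has at least $e^j$ sentences.*

*Proof.* Given the text at time $t-j$, the block sizes are independent and geometric with mean $e^j$. Each is at least $e^j$ with probability at least $1/4$. The counts in (ii) are geometric with mean $e$. So each individual requirement fails with probability at most $Ce^{-\gamma t^2}$. The expected number of requirements is $O(te^t)$. ∎

**Appendix B.** Upper Bounds for Theorem 1

Write $X\lesssim X'$ if, for every $\varepsilon>0$, $X\le e^{\varepsilon t}X'$ w.h.p. Lemmas 1 and 2 and Markov's inequality give, for $q>0$ and simultaneously for all $j$,

$$\sum_{w\text{ of level }j}|Z_w|^q\lesssim e^{qrj+\psi^+(q)(t-j)}.\tag{4}$$

Let $V_q(\sigma)^q$ be the maximum of $\sum_J\big|\sum_{i\in J}(x_i-\mu)\big|^q$ over families of disjoint intervals $J$, each of at most $\sigma$ sentences. We claim that for $q>\max(1,1/r)$, simultaneously for $1\le\sigma\le N$,

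$$V_q(\sigma)^q\lesssim\sigma^{qr}(N/\sigma)^{\psi^+(q)}.\tag{5}$$

Put $j=\min(t,\lceil\log\sigma\rceil)$. Partition each $J$ into blocks, taking first those of level $j$ contained in $J$, then those of level $j-1$ contained in the remainder, and so on.

By Lemma 3(iii), fewer than $t^2$ blocks of level $j$ are used. At each lower level, the blocks used descend from the at most two blocks that $J$ covers only partly. By (ii), there are at most $2t^2$ of them. So $J$ uses $O(t^3)$ blocks, and different intervals use different blocks.

Therefore $V_q(\sigma)^q$ is at most $(Ct^3)^{q-1}$ times the sum of the left sides of (4) over the levels up to $j$. Since $qr>\psi^+(q)$, the bound for level $j$ is the largest. This proves (5). Taking $q=2$ and $\sigma=N$ also shows that $\bar x\to\mu$ when $r<1$.

Now $F(W)$ is at most the largest value of $|\sum_{i\in J}(x_i-\mu)|$ over intervals $J\subset W$. Thus $\sum_WF(W)^q\le2V_q(s)^q$, and

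$$\sum_WF(W)^q\lesssim s^{qr}(N/s)^{\psi^+(q)}.\tag{6}$$

If $r\ge1$, then (6) holds for every $q>0$. Indeed $\mu=0$, so $F(W)\le\sum Z_w$ over the blocks of level $j=\min(t,\lceil\log s\rceil)$ that meet $W$. By Lemma 3, each window meets $O(t^2)$ blocks and each block meets $O(t^2)$ windows. So (4) gives (6).

If $r<1$, then $\psi(1/r)=1-\tau(1/r)<1$, so $\kappa>1/r$. In both cases, (6) therefore holds for every $q>\kappa$. There it gives the upper bound in the second line of Theorem 1.

For $q\le\kappa$, choose a finite positive $p\in[q,\kappa]$ for which (6) holds. The power-mean inequality gives $F_q(s)\le F_p(s)\lesssim s^r$.

**Appendix C.** Lower Bounds for Theorem 1

The main task is to show that detrending cannot remove the fluctuation created by an ancestor.

**Lemma 4.** *Run the machine from a sentence of any length $x$ for a time $v\ge v_0$, where $v_0$ is a constant. With probability at least $\gamma$, the resulting text contains two disjoint intervals $I$, each satisfying*

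$$\rho(I)\ge\gamma xe^{(r+1/2)v}.$$

*Proof.* With probability at least $\gamma$, the first division is a cut before time 1 that leaves two pieces of length at least $x/3$. The pieces evolve independently, so it suffices to find one interval.

*Step 1: Letter families.* The lengths have the following equivalent description. Each letter begets a new letter at rate $a$, and each sentence receives outside letters at rate $a+b$. At a cut, a uniform $U\in(0,1)$ is drawn, and each letter independently goes left with probability $U$. This is valid because a binomial count with a uniform parameter is uniform. At a copy, all letters are copied.

Follow the descendants of one letter. Let $\ell$ be their number, and let $D$ be the sum of their squared counts in the individual sentences. Then

$$\mathcal G\ell=r\ell,\qquad\mathcal GD\le(2a+d)D+a\ell,\qquad\mathcal G\ell^2=2r\ell^2+a\ell+dD.$$

Integrating gives $E\ell(v)=e^{rv}$, then $ED(v)\le2e^{(2r-d)v}$, and then $E\ell(v)^2\le4e^{2rv}$. By the Minkowski and Paley–Zygmund inequalities, $k$ letters have at least $ke^{rv}/2$ descendants with probability at least $1/16$.

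*Step 2: A coupling.* With probability at least $\gamma$, both of the following occur.

- The first division is a cut before time 1, with left piece $A$ and a right piece of length at least $x/2$.
- The first division of that right piece is a cut before time 2, just before which its length is some $x'\ge2$.

Condition on these events, on their times and on $x'$. The left piece $B$ of the second cut has a length uniform on $\{1,\dots,x'\}$.

Put $k=\lfloor x'/2\rfloor$, so that $k\ge x'/3\ge x/6$, and let $y$ be uniform on $\{1,\dots,k\}$. The law of the length of $B$ is at least one third of the sum of the laws of $y$ and $y+k$.

Run $B$ from these two lengths with the same divisions, the same variables $U$ and the same shared letter families. Use the same evolution of $A$ in both runs. On the interval $I$ descended from $A$ and $B$, the two final length vectors differ by the vector $z$ that counts descendants of the $k$ extra letters.

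Since $\rho$ is a seminorm, one of the two vectors has $\rho(I)\ge\rho_z(I)/2$, where $\rho_z$ is computed from $z$. It remains to show that $\rho_z(I)\ge\gamma ke^{(r+1/2)v}$ with probability at least $\gamma$.

*Step 3: A step in the profile.* With probability at least $\gamma$, the first division of $B$ is a cut within one time unit, into $B_1$ and $B_2$, that sends at least $k/2$ of the extra letters to $B_1$. This uses the symmetry of $U$.

The sentences $A$, $B_1$ and $B_2$ evolve independently, for times between $v-3$ and $v$. With probability at least $\gamma$, the blocks of $A$ and $B_2$ both have sizes in $[e^v,2e^v]$. By Step 1 and Markov's inequality, with probability at least $1/16-1/32$ the block of $B_1$ has size at most $32e^v$ and carries a total of $z$ at least $\Theta=\gamma ke^{rv}$.

On these events, the uncentred profile of $z$ is zero on the block of $A$ and at least $\Theta$ on the block of $B_2$. Also $|I|\le36e^v$.

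By equivalence of norms on polynomials of degree at most $m$, after rescaling, $\max_I|P|$ is at most $C$ times the root mean square of $P$ on the block of $A$. Hence either that root mean square exceeds $\Theta/(2C)$, or $|P|\le\Theta/2$ on the block of $B_2$. In both cases the residual sum of squares is at least $\gamma e^v\Theta^2$. ∎

Fix a small $\delta\in(0,u/2)$ and put $j=\lfloor(u-2\delta)t\rfloor$. Call a sentence of level $j$ *rough* if its block satisfies Lemma 4 with $x=x_w$ and $v=j$. Given the text at time $t-j$, sentences are rough independently, each with probability at least $\gamma$.

*The case $q\le\kappa$.* As in Lemma 3, w.h.p. any $t^2$ consecutive sentences of level $j$ include a rough one. By Lemma 3(i), w.h.p. every window contains $t^2$ consecutive blocks. Hence

$$F_q(s)\ge\min_WF(W)\ge\gamma s^{-1/2}e^{(r+1/2)j}\ge s^re^{-O(\delta t)}.$$

Letting $\delta\to0$ proves the first line of Theorem 1, including all negative orders.

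*The case $\kappa<q<q_c$.* Choose $\theta>1$ with $q\theta<q_c$. Then $\psi(q)>1$ and $\psi(q\theta)\le\theta\psi(q)$. Put $T=t-j-\delta t$. Lemma 1 and the Paley–Zygmund inequality give, for every initial length $x$,

$$\Pr\nolimits_x\Big(M_q(T)\ge\tfrac12E_xM_q(T)\Big)\ge\gamma\left(\frac{(E_xM_q(T))^\theta}{E_xM_q(T)^\theta}\right)^{1/(\theta-1)}\ge\gamma e^{-\varepsilon t(\theta+1)/(\theta-1)}.$$

Choose $\varepsilon\le\delta$ so that the last quantity is at least $\gamma e^{-\delta t/4}$.

Given the sentences at the end of this period, the rough ones carry in expectation at least a fraction $\gamma$ of $M_q(T)$. They therefore carry at least a fraction $\gamma/2$ with probability at least $\gamma/2$.

At time $\delta t$ there are w.h.p. at least $e^{\delta t/2}$ sentences. They evolve independently, so w.h.p. both events occur for the descendants of at least one of them. Consequently

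$$\sum_{w\text{ rough}}x_w^q\ge e^{\psi(q)(1-u)t-O(\delta t)}\quad\text{w.h.p.}\tag{7}$$

A block of level $j$ is shorter than $s$, and $s\le N/5$. So the block is covered by at most two adjacent windows counted from the same end of the text. One of the two intervals in a rough block thus lies inside a single window $W$, and

$$F(W)\ge\gamma s^{-1/2}x_we^{(r+1/2)j}.$$

By Lemma 3(iii), a window meets at most $e^{O(\delta t)}$ blocks. Together with (7), this gives

$$\sum_WF(W)^q\ge e^{-O(\delta t)}s^{qr}(N/s)^{\psi(q)}.$$

Letting $\delta\to0$ and using (6), we obtain

$$\sum_WF(W)^q=N^{qr+o(1)}(s/N)^{\tau(q)}.\tag{8}$$

Division by $2N_s$ proves the second line of Theorem 1.

*The case $\kappa<q_c\le q$.* Take $\kappa<p'<p<q_c$. The $\ell^q$ norm of $(F(W))_W$ is at most its $\ell^p$ norm, so (8) gives

$$\sum_WF(W)^q\lesssim N^{qr}(s/N)^{q\tau(p)/p}.$$

By Hölder's inequality, $\log\sum_WF(W)^q$ is convex in $q$. Applying (8) at $p'$ and $p$ gives

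$$\sum_WF(W)^q\ge N^{qr+o(1)}(s/N)^{\tau(p)+(q-p)\frac{\tau(p)-\tau(p')}{p-p'}}.$$

As $p',p\uparrow q_c$, both exponents of $s/N$ tend to $q\tau'(q_c)$, because $\tau(q_c)=q_c\tau'(q_c)$. This proves the third line.

Finally, $q_c>2$, and $\kappa\ge2$ holds exactly when $r\le(1+\tau(2))/2$. This gives (1). ∎

**Appendix D.** Proof of Theorem 2

Put $G(f)=N^{-1}\sum_{1\le k\le fN}S(k/N)$ and $\Lambda=N^{2r-2H}$. We must show that $G(f)=N^{o(1)}\Lambda f^{2-2H}$. By (1), $\psi^+(2)-1=2r-2H$.

*Upper bound.* Consider the $N$ cyclic sums of $\sigma$ consecutive values $x_i-\mu$. After splitting those that wrap around, their index intervals fall into $O(\sigma)$ disjoint families. By (5), their mean square is at most

$$C(\sigma/N)V_2(\sigma)^2\lesssim\Lambda\sigma^{2H}.$$

By Parseval's identity, the same mean square is at least

$$\frac1N\sum_{k=1}^{N-1}S(k/N)\frac{\sin^2(\pi\sigma k/N)}{\sin^2(\pi k/N)}\ge\frac{4\sigma^2}{\pi^2}\,G\Big(\frac1{2\sigma}\Big).$$

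Taking $\sigma=\lfloor1/(2f)\rfloor$ gives, simultaneously for $1/N\le f\le1/2$,

$$G(f)\lesssim\Lambda f^{2-2H}.\tag{9}$$

*Lower bound.* Split $x-\bar x$ into its Fourier components with frequencies of modulus at most $f$ and greater than $f$. The quantity $F_2(s)$ is a seminorm, so the two parts can be bounded separately.

The low part has mean square $2G(f)$. By the Cauchy–Schwarz inequality in each window, its value of $F_2(s)^2$ is at most $Cs^2G(f)$.

The profile of the high part, after subtraction of a constant, has mean square at most

$$\frac CN\sum_{fN<k\le N/2}\frac{S(k/N)}{(k/N)^2}\lesssim\Lambda f^{-2H}.$$

The last step sums (9) over dyadic frequency bands. Up to a constant factor, this also bounds $F_2(s)^2$ for the high part. Hence

$$F_2(s)^2\le Cs^2G(f)+N^{o(1)}\Lambda f^{-2H}.$$

Take $s=\lfloor N^\delta/f\rfloor$ with $0<\delta<1-u$. By Theorem 1, the left side is $N^{o(1)}\Lambda s^{2H}$, which dominates the last term. Therefore

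$$G(f)\ge N^{-2\delta+o(1)}\Lambda f^{2-2H}.$$

Letting $\delta\to0$ completes the proof. ∎
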